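\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A Calculable Scale Free Electroweak Baryogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a renormalizable model in which SU(2)$_L$ sphalerons produce the baryon asymmetry at any temperature $T_1$ between $10^4$ and $10^9$~GeV, and we obtain the asymmetry in closed form.
All new masses are proportional to $T_1$, so that no sector has to stay at the weak scale.
A heavy doublet condenses through a strongly first-order transition and drags an axion-like field along.
We derive an energy sum rule which shows that half of the shift of this field takes place ahead of the walls, where it biases unsuppressed sphalerons.
Seesaw neutrinos turn $B+L$ into $B-L$ before the electroweak symmetry is restored.
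With the measured neutrino masses, the efficiency of this step is above $0.2$ throughout the range of $T_1$.
The observed asymmetry needs a phase shift of only $0.07$--$0.15$ for a wall velocity of $0.1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Electroweak baryogenesis (EWBG)~\cite{KRS} explains the baryon asymmetry of the universe (BAU), $Y_B\equiv n_B/s\simeq8.7\times10^{-11}$~\cite{Planck}, with the baryon number violation already present in the standard model.
It needs a strongly first-order phase transition and a new source of CP violation.
If these appear at the weak scale, they are tightly constrained by colliders and by the electron electric dipole moment (EDM)~\cite{EDM}.
It is therefore natural to move EWBG to a higher scale.
The obstacle is that sphalerons produce only $B+L$, and they erase it again if the electroweak symmetry is later restored.

Ishikawa, Kitahara and Takimoto~\cite{IKT} proposed a way around this obstacle, which they named scale free EWBG.
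The symmetry is broken only temporarily, at a temperature of order $M$.
A lepton number violating process converts $B+L$ into $B-L$ during this period.
They demonstrated the required phase transition in a supersymmetric model, but left two problems.
First, they introduced no CP-violating source, so the production of $B+L$ was assumed.
Second, the conversion relies on a special coupling which has to be placed in a narrow window, and this window moves as $\sqrt{M/M_{\rm Pl}}$.

Later studies mostly took another route, in which the symmetry is never restored~\cite{MR,BS,GRV,MS,CKLW}.
EWBG at $100$--$1000$~TeV is then possible~\cite{GRV}, at the price of many new fields near the weak scale.
The recent inverse EWBG~\cite{AMW} instead stores a global charge in particles which must survive until $T\simeq130\GeV$.
Other high-scale mechanisms replace the electroweak transition by the breaking of a new symmetry~\cite{STW,LTW}.

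In this paper, we solve both problems left in Ref.~\cite{IKT}.
We give a model which reduces to the standard model with massive neutrinos at low energies, and we follow it from the CP-violating phase to the present asymmetry.
The result is
\begin{equation}
Y_B\simeq1.4\times10^{-10}\,F\left(\frac{\eta}{0.25}\right)\left(\frac{\vartheta}{0.1}\right)\left(32\,\alpha_w\right)^5 ,
\label{main}
\end{equation}
for a transition temperature $10^4\GeV\le T_1\le10^9\GeV$.
Here $\vartheta$ is the change of the weak vacuum angle ahead of the bubble walls, $F\le1$ accounts for the washout there, and $\eta$ is the conversion efficiency.
All three are calculated below, $F$ as a function of the wall velocity.
To our knowledge, this is the first calculation of the BAU in scale free EWBG.
It reaches three orders of magnitude beyond the scales of Ref.~\cite{GRV}, up to the point where hierarchical thermal leptogenesis becomes possible~\cite{DI}.

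Several ingredients are taken from earlier work.
The temporary breaking is the idea of Ref.~\cite{IKT}, and EWBG driven by an exotic scalar was studied in Ref.~\cite{BKMT}.
The bias of sphalerons by a moving vacuum angle goes back to Ref.~\cite{DHSS}.
It was applied to axion-like fields in Refs.~\cite{JJS,HW,VY}, where the insensitivity of the yield to the wall velocity was also found.
In those works the Higgs field follows a thick axion wall, and the yield depends on where the sphalerons switch off inside it.
We use the opposite hierarchy, a thin Higgs wall with a long axion tail, which removes this dependence.
(The response of axions to thin walls was studied for dark matter in Ref.~\cite{LMTY}.)
The erasure of $L$ by right-handed neutrinos was proposed in Ref.~\cite{FY} and generalized in Ref.~\cite{washin}.

The remaining sections are arranged as follows.
Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:overview} outlines its thermal history.
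In Sec.~\ref{sec:PT}, we show that the symmetry is broken at a strongly first-order transition and is restored afterwards.
In Sec.~\ref{sec:BAU}, we derive Eq.~(\ref{main}).
Sec.~\ref{sec:relics} deals with the decays of the new particles, and we conclude in Sec.~\ref{sec:concl}.

\section{Model}
\label{sec:model}

In this section, we list the fields, the interactions and a benchmark point.

We add the fields of Table~\ref{tab:fields} to the standard model, together with a U(1)$_X$ gauge boson $A'$ with coupling $g_X$.
The $\mathbb{Z}_2$ and the global U(1)$_P$ symmetries are broken softly.

\begin{table}[t]
\caption{The new matter fields. Only $\Phi$ is odd under $\mathbb{Z}_2$.}
\label{tab:fields}
\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline\hline
 & \multicolumn{3}{c|}{scalars} & \multicolumn{3}{c}{fermions}\\
 & $\Phi$ & $\Sigma$ & $P$ & $\Psi_L$ & $\Psi_R$ & $N_{1,2}$\\ \hline
SU(2)$_L$ & 2 & 1 & 1 & 2 & 2 & 1\\
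U(1)$_Y$ & $1/2$ & 0 & 0 & $-1/2$ & $-1/2$ & 0\\
U(1)$_X$ & 0 & 1 & 0 & 0 & 0 & 0\\
U(1)$_P$ & 0 & 0 & 1 & 0 & $-1$ & 0\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

Let $X\equiv2g_X^2|\Sigma|^2$ be the squared mass of $A'$.
The main terms of the potential are
\begin{align}
V={}&(-m_0^2+rX)\,\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2-\nu^2X+\lambda_\Sigma|\Sigma|^4 \nonumber\\
&+\lambda_P\left(|P|^2-f^2/2\right)^2-\left[(t_P+A_P\Phi^\dagger\Phi)P+{\rm h.c.}\right],
\end{align}
and the Yukawa terms are
\begin{equation}
-\mathcal{L}=y_{\alpha i}\bar\ell_\alpha\tilde HN_i+\tfrac12M_i\overline{N^c_i}N_i+y_\Psi P\bar\Psi_L\Psi_R+{\rm h.c.}
\end{equation}
Here $H$ is the standard model Higgs doublet.
Its mass is tuned to the observed value in the present vacuum.

We take $f\gg T_1$ and $\lambda_P=\mathcal{O}(1)$, so that $\Psi$ and the radial mode of $P=fe^{i\theta}/\sqrt2$ can be integrated out.
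The anomaly and the soft terms give
\begin{equation}
\mathcal{L}_\theta=\frac{f^2}{2}(\partial\theta)^2+m_a^2f^2\cos\theta+\Lambda^2\Phi^\dagger\Phi\cos(\theta-\delta)-\theta\frac{g^2}{32\pi^2}W^a_{\mu\nu}\tilde W^{a\mu\nu}.
\label{Ltheta}
\end{equation}
The relative phase $\delta$ of $t_P$ and $A_P$ is the source of CP violation.
Its sign selects matter over antimatter.

Table~\ref{tab:bench} shows the benchmark point.
The parameter $m_0^2$ is traded for $T_1$, and $\lambda_\Sigma=\mathcal{O}(g_X^4)$ for the scale $X_0$ of Eq.~(\ref{U}).
We take normal ordering, with $N_1$ and $N_2$ generating the neutrino masses $m_2\simeq8.7$~meV and $m_3$, respectively.
Then $y^\dagger y$ is diagonal, and the decays of $N_i$ produce no asymmetry.
The flavor fractions of $N_1$ are $|U_{\alpha2}|^2$, which we approximate by $1/3$.

\begin{table}[t]
\caption{The benchmark point, with masses in units of $T_1$. The coupling $x\simeq\lambda/g^2$ is defined in Sec.~\ref{sec:first}.}
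\label{tab:bench}
\begin{center}
\begin{tabular}{ccccccccccc}
\hline\hline
$x$&$g_X$&$r$&$X_0$&$\nu^2$&$f$&$m_a$&$y_\Psi$&$\Lambda^2$&$M_1$&$M_2$\\ \hline
0.03&0.2&0.005&20&0.05&20&$10^{-3}$&0.8&$(1\text{--}6)\times10^{-4}$&4&$\ge20$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

A few small couplings keep the new fields in thermal contact and let them decay:
\begin{itemize}
\item a mixing $m_{12}^2H^\dagger\Phi$, with $m_{12}^2\sim10^{-3}T_1^2$;
\item a kinetic mixing $\epsilon\sim0.03$ between U(1)$_X$ and U(1)$_Y$;
\item a portal $|\Sigma|^2H^\dagger H$ of size $10^{-5}$, and a term $\bar\Psi_LH\tau_R$ of size $10^{-2}$;
\item a soft term $PH^\dagger H$, which gives $\Lambda_H^2H^\dagger H\cos(\theta-\delta_H)$ with $\Lambda_H^2\sim2\times10^{-5}T_1^2$.
\end{itemize}
The quartic couplings between $H$ and $\Phi$ are taken below $10^{-2}$, with a non-negative contribution to the potential.
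The portals to $|P|^2$ are taken below $10^{-5}$.
These terms have negligible effects on the phase transitions.

\section{Overview}
\label{sec:overview}

In this section, we go through the thermal history step by step.

\begin{itemize}
\item[(i)] For $T>T_1$, we have $\Phi=\Sigma=0$ and $B=L=0$.
Since $m_a$ is much larger than the Hubble rate $\Hub$, the angle $\theta$ sits at its minimum.
\item[(ii)] At $T=T_1$, bubbles with $\Phi\ne0$ nucleate.
The minimum of $\theta$ is different inside them.
Since $\theta$ is light, it starts to move long before a wall arrives.
This motion biases the sphalerons and produces $B=L\neq0$.
\item[(iii)] For $T_1>T>T_2$, the sphalerons are off and $B$ is conserved.
Inverse decays of $N_1$ reduce $L$.
\item[(iv)] At $T_2\simeq T_1/2$, the field $\Sigma$ condenses and makes $\Phi$ massive.
The electroweak symmetry is restored, and the plasma is reheated to $T_3$.
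The sphalerons restart, but the $N_1$ reactions are now dying out and most of $B-L$ survives.
\item[(v)] The new particles decay, and the standard model crossover takes place as usual.
\end{itemize}

Three points have to be established.
\begin{itemize}
\item The first transition is strong, and the universe later leaves the broken phase.
\item Enough $B+L$ is produced at $T_1$.
\item The conversion is efficient for every $T_1$ without readjusting a coupling by hand.
\end{itemize}
The first is treated in Sec.~\ref{sec:PT}, and the other two in Sec.~\ref{sec:BAU}.

\section{Strongly First-Order Phase Transition}
\label{sec:PT}

In this section, we study the two transitions.
Sec.~\ref{sec:first} reduces the first one to a theory which has been solved on the lattice.
Sec.~\ref{sec:second} shows that the second one always ends in the symmetric vacuum.

\subsection{Breaking of the Electroweak Symmetry}
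\label{sec:first}

For $\Sigma=0$, the squared thermal mass of $\Phi$ is $cT^2-m_0^2$ at leading order, with
\begin{equation}
c\simeq\frac{3g^2+g'^2}{16}+\frac\lambda2\le0.09 .
\end{equation}
When it approaches zero, $H$ and $\Sigma$ still have large thermal masses.
The transition is thus described by the three-dimensional SU(2) theory with one doublet.
Its parameters are $x=\lambda_3/g_3^2\simeq\lambda/g^2$ and $y=m_3^2/g_3^4$, with $g_3^2\simeq g^2T$.
Unlike in the standard model, $x$ is not fixed by the Higgs boson mass.

We use three known results for this theory.
First, the transition is of first order for $x\lesssim0.1$~\cite{KLRS}.
Second, the nonperturbative sphaleron rate in the broken phase is small enough to preserve $B$ if $x<0.037$~\cite{Moore98}.
This bound was obtained for $T\sim100\GeV$.
It is sufficient at higher temperatures, where $\Hub/T$ is larger.
Third, the critical mass and the jump of the gauge-invariant condensate $C\equiv\langle\Phi^\dagger\Phi\rangle$ are~\cite{EGL}
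\begin{equation}
y_c\simeq\frac{1}{128\pi^2x},\qquad
\Delta C=\frac{1+\frac{51}{2}x+13\sqrt2\,x^{3/2}}{2(8\pi x)^2}\,g^2T^2 .
\end{equation}
For $x=0.03$, the transition is therefore strong, with $y_c\simeq0.026$ and $\Delta C\simeq1.6\,g^2T^2$.

The barrier disappears at $y\simeq0$.
Bubbles thus nucleate after a supercooling of less than $y_cg^4/2c\simeq2\%$, as confirmed nonperturbatively for $x$ on both sides of our value~\cite{nucl}.
The bounce action falls to $\mathcal{O}(100)$ within this interval, so the inverse duration of the transition is $\beta\sim10^4\,\Hub$.
The wall thickness is $L_w\simeq2/m_3\sim30/T$.

Below $T_1$, the condensate grows and the sphalerons remain off.
Thermal corrections only reduce $C$ from its zero temperature value.
With $\lambda\simeq0.01$, we have
\begin{equation}
m_0^2\le0.09\,T_1^2,\qquad 0\le C\lesssim\frac{m_0^2}{2\lambda}\lesssim5\,T_1^2 .
\label{Cbound}
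\end{equation}

\subsection{Restoration of the Electroweak Symmetry}
\label{sec:second}

Let $F_{\rm EW}(m^2,T)$ be the free energy density of the electroweak sector when the mass parameter of $\Phi$ is $m^2$.
Including the loop of $A'$~\cite{CW}, the free energy as a function of $X$ is
\begin{equation}
U=-\nu^2X+\frac{3X^2}{64\pi^2}\left(\ln\frac X{X_0}-\frac12\right)+V_T^{A'}+F_{\rm EW}(-m_0^2+rX,T),
\label{U}
\end{equation}
where $V_T^{A'}$ is the thermal part of that loop.
Since $\partial F_{\rm EW}/\partial m^2=C$, we obtain
\begin{align}
\frac{\partial U}{\partial X}&=G(X,T)-\nu^2+\frac{3X}{32\pi^2}\ln\frac{X}{X_0},\label{dU}\\
G&\equiv\frac{T^2}{8}\,j\!\left(\frac X{T^2}\right)+rC,\qquad
j(u)\equiv\frac6{\pi^2}\int_0^\infty\frac{p^2dp}{\sqrt{p^2+u}\,\big(e^{\sqrt{p^2+u}}-1\big)} .
\end{align}
The key property is that $G$ decreases with $X$.
The function $j$ decreases from $j(0)=1$.
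The condensate $C$ also decreases, because a free energy is concave in a parameter which enters the Hamiltonian linearly.

\subsubsection*{Transition temperature}
The origin $X=0$ is locally stable as long as $G(0,T)>\nu^2$.
By Eq.~(\ref{Cbound}), the stability is lost at a temperature $T_2$ which satisfies $8(\nu^2-5rT_1^2)\le T_2^2\le8\nu^2$.
At the benchmark point, this means
\begin{equation}
0.45\lesssim T_2/T_1\lesssim0.63 .
\label{T2}
\end{equation}
We carry the whole interval through the calculation.

Tunneling occurs only slightly earlier.
With $\Sigma=\sigma/\sqrt2$, the potential near the origin is $\frac12m^2\sigma^2-ET\sigma^3$, where $m^2=2g_X^2[G(0,T)-\nu^2]$ and $E\simeq g_X^3/6\pi$.
Its bounce action is $S_3/T=4.85\,m^3/(E^2T^3)$~\cite{DLHLL}.
This reaches $100$ at $G-\nu^2\simeq0.075\,g_X^2T^2$, which raises $T_2$ by $1$--$2\%$.
Debye screening gives a shift of similar size.

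\subsubsection*{End point}
Once $G$ is below $\nu^2$, it stays below $\nu^2$ at all larger $X$.
The last term of Eq.~(\ref{dU}) is negative for $X<X_0$.
Hence $U$ decreases all the way to $X_0$, and there is no intermediate minimum in which the universe could be trapped.

For $X\ge X_0$, the mass parameter of $\Phi$ is positive because $rX_0=0.1\,T_1^2>m_0^2$.
Then $G$ is negligible, and the only minimum is at
\begin{equation}
X_*\ln\frac{X_*}{X_0}=\frac{32\pi^2}{3}\nu^2,\qquad X_*\simeq24.8\,T_1^2 .
\end{equation}
The electroweak symmetry is restored there.
The same argument at $T=0$ shows that this is the only minimum of $U$.

\subsubsection*{Reheating}
The vacuum energy released is
\begin{equation}
V_0=\frac{\nu^2X_*}{2}+\frac{3X_*^2}{128\pi^2}\simeq2.1\,T_1^4 .
\end{equation}
It is thermalized in much less than a Hubble time (Sec.~\ref{sec:relics}).
We use $g_*=115$ on both sides of the transition.
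We also neglect the condensation energy of $\Phi$, which is at most $m_0^4/4\lambda\simeq0.2\,T_1^4$.
Energy conservation then gives the reheating temperature and the entropy dilution factor,
\begin{equation}
T_3^4=T_2^4+0.055\,T_1^4,\qquad S=(T_3/T_2)^3 .
\label{T3}
\end{equation}
At $T_3$, the mass of $A'$ exceeds $7\,T_3$, so the field stays at $X_*$.

\section{Baryon Asymmetry of the Universe}
\label{sec:BAU}

We now calculate the asymmetry.
We first obtain the $B+L$ number left behind the walls, and then the fraction of it which survives as $B-L$.

\subsubsection*{Biased sphalerons}
Let $n$ be the net number of sphaleron transitions per volume, so that $n_B=n_L=3n$.
In the symmetric phase, the last term of Eq.~(\ref{Ltheta}) gives~\cite{DHSS,JJS}
\begin{equation}
\dot n=\frac{\Gamma}{2T}\Big(\dot\theta-\sum_{\rm doublets}\mu\Big),\qquad\Gamma=\kappa\,\alpha_w^5T^4 .
\label{rate}
\end{equation}
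The lattice value is $\kappa=18\pm3$~\cite{DRT}, and a similar value holds near a strong transition~\cite{Moore00}.

The angle $\theta$ varies over the length $\ell\simeq1/m_a=10^3/T$.
This is much larger than both $L_w$ and the sphaleron size $1/g^2T$.
The local rate~(\ref{rate}) thus applies, and the wall acts as a sharp switch, up to corrections of several per cent.
Integrating along the worldline of a fluid element, we find
\begin{equation}
n_B=\frac{3\Gamma}{2T}\,F\,\vartheta,\qquad\vartheta\equiv\theta_w-\theta_o .
\label{nB}
\end{equation}
Here $\theta_o$ is the angle far outside the bubbles, and $\theta_w$ is its value when the wall passes.
The factor $F$ comes from the second term of Eq.~(\ref{rate}).

\subsubsection*{Sum rule for $\vartheta$}
Outside and inside the bubbles, the potential for $\theta$ is
\begin{equation}
V_{o,i}=-\A_{o,i}\cos(\theta-\theta_{o,i}),\qquad \A_{o,i}\,e^{i\theta_{o,i}}=m_a^2f^2+\Lambda^2C_{o,i}\,e^{i\delta}.
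\end{equation}
We write $\Delta\theta=\theta_i-\theta_o$.
The back reaction on the wall is small, since $\Lambda^2\ll y_cg^4T^2\simeq4\times10^{-3}T^2$.

Let $t_w(\vec x)$ be the time at which a wall passes the point $\vec x$.
The energy density of $\theta$ is
\begin{equation}
\mathcal{E}=\frac{f^2}2\left[\dot\theta^2+(\nabla\theta)^2\right]+V_o(\theta)+\Theta(t-t_w)\left[V_i(\theta)-V_o(\theta)\right].
\end{equation}
Apart from damping, its volume average changes only through the explicit time dependence,
\begin{equation}
\frac{d\langle\mathcal{E}\rangle}{dt}=\left\langle\delta(t-t_w)\,(V_i-V_o)\right\rangle .
\end{equation}
Each point is crossed once.
Initially $\langle\mathcal{E}\rangle=V_o(\theta_o)$, and finally $\langle\mathcal{E}\rangle=V_i(\theta_i)+\rho_{\rm rad}$, where $\rho_{\rm rad}$ is the energy radiated or dissipated by $\theta$.
Therefore,
\begin{equation}
\left\langle V_i(\theta_w)-V_o(\theta_w)\right\rangle=V_i(\theta_i)-V_o(\theta_o)+\rho_{\rm rad}.
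\label{sumrule}
\end{equation}
No assumption on the shape or the motion of the bubbles has been made.

For a small shift, the two potentials are parabolas with a common curvature $\A\simeq m_a^2f^2$.
Then Eq.~(\ref{sumrule}) becomes
\begin{equation}
\langle\vartheta\rangle=\frac{\Delta\theta}{2}-\frac{\rho_{\rm rad}}{\A\,\Delta\theta},\qquad
\Delta\theta\simeq\frac{\Lambda^2\Delta C\sin\delta}{m_a^2f^2}.
\label{half}
\end{equation}
A finite shift can be treated exactly for a steady planar wall.
In the wall frame, the first integrals are $\frac12f^2\theta'^2=V_{o,i}(\theta)-V_{o,i}(\theta_{o,i})$ on the two sides.
The continuity of $\theta'$ gives
\begin{equation}
\sqrt{\A_o}\,\sin\frac\vartheta2=\sqrt{\A_i}\,\sin\frac{\Delta\theta-\vartheta}{2},
\label{planar}
\end{equation}
for any wall velocity $v_w$.
With $C_o\simeq T^2/6$, the choice $\delta=\pi/2$ and $\Lambda^2=2\times10^{-4}T_1^2$ gives $\vartheta\simeq0.14$.
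The choice $\delta=3\pi/4$ and $\Lambda^2=6\times10^{-4}T_1^2$ gives $\vartheta\gtrsim0.5$.

Let us check that $\rho_{\rm rad}$ is small.
A wall in uniform motion does not radiate, because its source has spacelike momentum.
For two colliding planar walls, the Fourier transform of $\Theta(t-t_w)$ has modulus $2v_w/(\omega^2-k^2v_w^2)$.
On the mass shell $\omega^2=k^2+m_a^2$, the energy radiated per area is
\begin{equation}
\frac{f^2m_a^4\Delta\theta^2}{2}\int\frac{dk}{2\pi}\frac{4v_w^2}{(m_a^2+k^2/\gamma_w^2)^2}=\frac{\A\,\Delta\theta^2\,\gamma_wv_w^2}{2m_a},
\end{equation}
where $\gamma_w$ is the Lorentz factor.
The collision area per volume is of order $\beta/v_w$.
The relative correction in Eq.~(\ref{half}) is thus of order $\gamma_wv_w\beta/m_a$.
This is about $1\%$ at $T_1=10^9\GeV$, and less at lower temperatures.

Dissipation comes mainly from the delayed response of $C$.
With $|\partial C/\partial m^2|\sim10^2$ and a relaxation time $\tau\lesssim10^3/T$, we estimate a damping rate $(\Lambda^2/f)^2|\partial C/\partial m^2|\,\tau\lesssim10^{-4}T$.
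This is well below $m_a$.

\subsubsection*{Washout in front of the wall}
Each sphaleron transition adds one particle to each of the twelve doublets.
If no other process redistributes them, $\sum\mu=36\,n/T^2$.
Redistribution lowers this value, so the washout rate is at most $\Gamma_w=18\,\Gamma/T^3\lesssim10^{-5}T$.
To be conservative, we use this rate and give all doublets the diffusion constant of the leptons, $D\simeq100/T$~\cite{JPT}.
The diffusion equation is solved in Appendix~\ref{app:diff}, with the result
\begin{equation}
F=\frac{1}{(1+k\ell)(1+kD/v_w)},\qquad k=\frac{\sqrt{v_w^2+4D\Gamma_w}-v_w}{2D}.
\label{F}
\end{equation}
Walls in a transition driven by gauge boson loops do not run away~\cite{BM}.
Published estimates for such walls range from $v_w\sim0.01$ to $0.4$~\cite{vw}.
At $T_1=10^4\GeV$, where $\Gamma_w/T$ is largest, we have $F=0.22$, $0.84$ and $0.96$ for $v_w=0.01$, $0.1$ and $0.3$.

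\subsubsection*{Conversion to $B-L$}
From here, we measure charge densities in units of $T^3/6$ and chemical potentials in units of $T$.
Let $z=M_1/T$ and $z_k=M_1/T_k$.
Since $z\ge4$, the neutrino $N_1$ is nonrelativistic, and $N_2$ is absent.
The $\Delta L=2$ scatterings are negligible for $T\ll10^{12}\GeV$.

The reaction density for $N_1\leftrightarrow\ell_\alpha H$ and its conjugate is $M_1^2TK_1(z)\Gamma_\alpha/\pi^2$, where $\Gamma_\alpha$ is the partial width.
Thus $\Delta_\alpha\equiv B/3-L_\alpha$ obeys~\cite{BW}
\begin{equation}
\frac{d\Delta_\alpha}{dW}=\mu_{\ell_\alpha}+\mu_H,\qquad dW=\frac6{\pi^2}z^2K_1(z)\,\Gamma_\alpha\,dt .
\label{kin}
\end{equation}
The seesaw relation gives $\Gamma_\alpha=m_2M_1^2/(24\pi v^2)$, with $v=174\GeV$.
The radiation-dominated Hubble rate at $T=M_1$ is also proportional to $M_1^2$.
Their ratio is independent of $M_1$, as is familiar from leptogenesis~\cite{BDP}:
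\begin{equation}
\mathcal{K}=\frac{m_2}{3m_*}\simeq2.6,\qquad m_*=\frac{8\pi\times1.66\sqrt{g_*}\,v^2}{M_{\rm Pl}}\simeq1.11~{\rm meV}.
\end{equation}
This is what removes the second problem of Ref.~\cite{IKT}.
The observed neutrino mass puts the lepton number violating rate close to the Hubble rate at every scale.

Including $V_0$ in the expansion rate before the restoration, the integrals of $dW$ over the broken and the restored periods are
\begin{equation}
W_b=\frac{6\mathcal{K}}{\pi^2}\int_{z_1}^{z_2}\frac{z^3K_1(z)\,dz}{\sqrt{1+0.055(z/z_1)^4}},\qquad
W_r=\frac{6\mathcal{K}}{\pi^2}\int_{z_3}^\infty z^3K_1(z)\,dz .
\label{W}
\end{equation}
The second transition itself is too fast to change $B-L$.

We define $\eta$ as the final $(n_B-n_L)/s$ divided by $n_B/s$ just after the first transition.
Appendix~\ref{app:chem} solves Eq.~(\ref{kin}) together with the conditions of chemical equilibrium.
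When all Yukawa interactions are in equilibrium, the result is
\begin{equation}
\eta\simeq S^{-1}\left(1-e^{-W_b/3}\right)e^{-33W_r/79}.
\label{eta}
\end{equation}
For every set of interactions which is in equilibrium below $10^9\GeV$, we obtain the lower bound
\begin{equation}
\eta\ge\eta_{\rm min}=0.96\,S^{-1}\left(1-e^{-W_b/3}\right)e^{-3W_r/5}.
\label{etamin}
\end{equation}

Table~\ref{tab:eta} evaluates these expressions over the interval~(\ref{T2}).\footnote{For $z=4,5,\dots,9$, one has $z^3K_1=0.799$, $0.506$, $0.290$, $0.156$, $0.080$, $0.039$. For $z=5,6,7$, one has $\int_z^\infty t^3K_1(t)\,dt=0.830$, $0.440$, $0.223$.}
None of the entries depends on $T_1$, and the efficiency is always above $0.2$.
The mass $M_1$ needs no fine adjustment either.
At $T_2=0.55\,T_1$, Eq.~(\ref{eta}) gives $\eta\simeq0.2$ for both $M_1=3T_1$ and $M_1=5T_1$.

\begin{table}[t]
\caption{The conversion efficiency at the benchmark point.}
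\label{tab:eta}
\begin{center}
\begin{tabular}{c|cccccc}
\hline\hline
$T_2/T_1$&$T_3/T_1$&$S$&$W_b$&$W_r$&$\eta$&$\eta_{\rm min}$\\ \hline
0.45&0.556&1.89&2.04&0.31&0.23&0.21\\
0.55&0.618&1.42&1.89&0.51&0.27&0.23\\
0.63&0.679&1.25&1.67&0.75&0.25&0.21\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The angle $\theta$ also moves at other times, in particular at $T_2$.
The $B+L$ number produced then is erased by the sphalerons.
A part of order $10^{-3}\,\Hub/T\lesssim10^{-12}$ of the entropy density is converted by $N_1$, and we neglect it.

\subsubsection*{Result}
At the standard model crossover, $B=\frac{28}{79}(B-L)$~\cite{HT}.
Dividing Eq.~(\ref{nB}) by the entropy density, we arrive at
\begin{equation}
Y_B=\frac{28}{79}\,\frac{135\,\kappa\,\alpha_w^5}{4\pi^2g_*}\,\eta\,F\,\vartheta .
\end{equation}
With $\kappa=18$ and $g_*=115$, this is Eq.~(\ref{main}).
No power of $T_1/M_{\rm Pl}$ remains.

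Table~\ref{tab:res} shows the shift needed for the observed BAU.
For $v_w=0.1$, it changes by only a factor of two while $T_1$ changes by five orders of magnitude.
All entries lie within the range given by Eq.~(\ref{planar}).

\begin{table}[t]
\caption{The shift $\vartheta$ which gives $Y_B=8.7\times10^{-11}$, for $\eta=0.25$.}
\label{tab:res}
\begin{center}
\begin{tabular}{c|cccc}
\hline\hline
$T_1$ [GeV]&$1/\alpha_w$&$F\vartheta$&$\vartheta$ ($v_w=0.1$)&$\vartheta$ ($v_w=0.01$)\\ \hline
$10^4$&32.0&0.062&0.07&0.28\\
$10^6$&34.3&0.087&0.10&0.33\\
$10^9$&37.8&0.14&0.15&0.43\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Decays of the New Particles}
\label{sec:relics}

In this section, we check that the new fields stay in thermal contact and cause no further dilution.
Orders of magnitude are enough, since the rates only have to exceed $\Hub\lesssim1.5\times10^{-9}\,T$.

Before the restoration, the kinetic mixing couples the U(1)$_X$ sector to the plasma at a rate $\sim10^{-7}T$.
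The term $m_{12}^2$ mixes $H$ and $\Phi$ by an angle $\gtrsim4\times10^{-3}$, and converts them into each other at a similar rate.

After the restoration, $m_{A'}\simeq5\,T_1$, while $\Phi$ and the radial mode $\sigma$ have masses near $0.2\,T_1$.
The trilinear coupling of $\sigma$ to $\Phi^\dagger\Phi$ is $2g_Xr\sqrt{X_*}\simeq10^{-2}T_1$.
It damps the oscillations of $\sigma$ at a rate $\sim10^{-5}T_1$, which justifies Eq.~(\ref{T3}).
The widths of $A'$, $\Psi$, $\Phi$ and $\sigma$ from the small couplings of Sec.~\ref{sec:model} are of order $10^{-4}$, $10^{-5}$, $10^{-6}$ and $10^{-8}$ times $T_1$.

The lightest new particle is $a=f\theta$.
When $m_a$ is above the weak scale, it decays to $HH^\dagger$ with a width $\sim\Lambda_H^4/(8\pi f^2m_a)\sim4\times10^{-11}T_1$.
This is much larger than $\Hub(T=m_a)\lesssim1.5\times10^{-15}\,T_1$.
For smaller $m_a$, it decays through its mixing with the Higgs boson, whose angle is $\sim\Lambda_H^2v/(fm_h^2)\gtrsim10^{-4}$.
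This width also exceeds $\Hub(T=m_a)$.
Thus no new particle comes to dominate the energy density.

\section{Conclusion and Discussions}
\label{sec:concl}

We have presented a renormalizable model of scale free EWBG and calculated its baryon asymmetry.
The observed value is obtained for $10^4\GeV\le T_1\le10^9\GeV$, with the same ratios of the new masses at every scale and a modest change of the CP-violating term.
Three facts make this possible:
(i) the restoration is guaranteed by the monotonicity of the free energy,
(ii) the CP-violating bias is fixed by the sum rule~(\ref{sumrule}) rather than by the wall profile,
(iii) the lepton number violating rate is fixed by the measured neutrino mass.

We comment on the experimental constraints.
The new charged states are heavier than about $0.2\,T_1\ge2$~TeV.
They inherit the flavor structure of $H$, except for the small coupling of $\Psi$ to $\tau_R$.
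The leading electron EDM comes from the $a$--Higgs mixing combined with the $a\gamma\gamma$ coupling $\alpha/(\pi f)$.
We estimate it to be below $10^{-32}\,e\,$cm, compared with the limit $4.1\times10^{-30}\,e\,$cm~\cite{EDM}.

The calculation has the following limitations.
The wall velocity is an input.
We have covered the published range, and Eq.~(\ref{F}) is only indicative when $1/k$ approaches the bubble size, which happens for the slowest walls near $10^9\GeV$.
The normalization of $Y_B$ carries the uncertainty of $\kappa$, and that of the leading-order treatment of the plasma and of the neutrino masses.
We expect these to amount to some tens of per cent.
Above $10^9\GeV$, the lepton flavors are no longer separated and $\beta$ eventually approaches $m_a$, so a different analysis is needed.
Finally, unlike the model of Ref.~\cite{IKT}, ours is not supersymmetric and contains no dark matter candidate.

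\appendix

\section{Diffusion in Front of the Wall}
\label{app:diff}

Here we derive Eq.~(\ref{F}).
In the wall frame, let $\zeta>0$ be the symmetric side.
In the linear regime, the tail of the angle is $\theta=\theta_o+\vartheta e^{-\zeta/\ell}$.
Adding diffusion to Eq.~(\ref{rate}), we have
\begin{equation}
-v_wn'-Dn''+\Gamma_w\Theta(\zeta)\,n=\Theta(\zeta)\,\frac{\Gamma}{2T}\frac{v_w\vartheta}{\ell}\,e^{-\zeta/\ell},
\label{diff}
\end{equation}
with $n(+\infty)=0$ and $n(-\infty)=n_{\rm in}$.
The adjoint equation $v_w\psi'-D\psi''+\Gamma_w\Theta\psi=0$ has the solution
\begin{equation}
\psi=\begin{cases}e^{-k\zeta}&(\zeta>0),\\[2pt] 1+\dfrac{kD}{v_w}\left(1-e^{v_w\zeta/D}\right)&(\zeta<0),\end{cases}
\end{equation}
where $Dk^2+v_wk=\Gamma_w$.
We multiply Eq.~(\ref{diff}) by $\psi$ and integrate by parts.
The left side becomes $(v_w+kD)\,n_{\rm in}$, and the right side becomes $(\Gamma/2T)\,v_w\vartheta/(1+k\ell)$.
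This gives Eq.~(\ref{F}).

\section{Chemical Equilibrium}
\label{app:chem}

Here we derive Eqs.~(\ref{eta}) and (\ref{etamin}).
As usual, each spectator process is treated as either fast or absent~\cite{NNRR}.
Below $10^9\GeV$, the strong sphalerons and at least the $t$, $b$, $\tau$ and $\mu$ Yukawa interactions are fast.
The electron Yukawa interaction is fast below about $10^5\GeV$.
Conserved charges other than $B$ and $L_\alpha$ vanish, since neither the sphalerons nor $N_1$ produce them.
For a doublet, $\mu$ denotes the average over its two components.

\subsubsection*{Neutrality}
If the Yukawa interaction of the lepton flavor $\alpha$ is fast, we have $L_\alpha=3\mu_{\ell_\alpha}-\mu_H$, and its hypercharge is $-\frac23L_\alpha+\frac13\mu_H$.
Otherwise $L_\alpha=2\mu_{\ell_\alpha}$, and its hypercharge is $-\frac12L_\alpha$.

The hypercharge of the quarks is $B/2+\chi_q\mu_H$.
The first term follows because a common chemical potential for all quarks solves every constraint at $\mu_H=0$.
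For the second, $\chi_q=3$ if only the third generation has fast Yukawa interactions, and $\chi_q=9$ if all do.
Removing a conservation law can only increase a susceptibility, so $3\le\chi_q\le9$ in general.

The neutrality condition is therefore
\begin{equation}
\chi\,\mu_H=\sum_\alpha c_\alpha L_\alpha-\frac B2,\qquad\chi=\chi_q+\frac{n_f}3+h .
\label{neutral}
\end{equation}
Here $c_\alpha=2/3$ for the $n_f$ fast lepton flavors, and $c_\alpha=1/2$ otherwise.

In the restored phase, $h$ comes from the hypercharge of $H$ and $\Phi$, and $2\le h\le4$.
In the broken phase, only the electric charge $Y+T_3$ of the plasma has to vanish.
The condensate and the $H$--$\Phi$ mixing impose $\mu_{H^0}=0$, so that $\mu_{H^+}=\mu_{W^+}=2\mu_H$.
The isospin of the twelve fermion doublets contributes $12$ to $h$, and $H^+$ contributes $4$.
The $W$ bosons add a positive amount.
Hence $h\ge16$.

\subsubsection*{Broken phase}
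Now $B$ is constant.
Let $\xi=(B-L)/B$.
For $n_f=3$, the sum of Eq.~(\ref{kin}) over flavors is $L/3+4\mu_H$.
With Eq.~(\ref{neutral}), it becomes
\begin{equation}
\frac{d\xi}{dW}=\frac{1-\xi}{3}+\frac{2}{3\chi}(1-4\xi),
\label{xi}
\end{equation}
where $\chi\ge26$.

For $n_f=2$, the sum is $L/3+L_e/6+\frac{11}3\mu_H$, with $\chi\mu_H=\frac23L-\frac16L_e-\frac12B$.
At fixed $L$, the net coefficient of $L_e$ is positive.
Moreover, $L_e$ cannot become negative, since $\mu_H<0$ at $L_e=0$.
The right side of Eq.~(\ref{xi}) is thus a lower bound, with $\chi$ replaced by $12\chi/11>21$.

The last term of Eq.~(\ref{xi}) is small and changes sign at $\xi=1/4$.
Dropping it gives $\xi=1-e^{-W/3}$.
For a lower bound, we drop it while $\xi<1/4$, that is for $W<0.863$, and set $\chi=21$ afterwards.
This gives
\begin{equation}
\xi\ge0.793-0.543\,e^{-0.460(W-0.863)} .
\end{equation}
For $0.863\le W\le2.04$, the right side exceeds $0.96\,(1-e^{-W/3})$.

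\subsubsection*{Restored phase}
The strong sphalerons give $B=4\sum_i\mu_{q_i}$.
The weak sphalerons then impose $\frac34B+\sum_\alpha\mu_{\ell_\alpha}=0$.
Hence
\begin{equation}
\frac{d(B-L)}{dW}=-\frac34B+3\mu_H .
\end{equation}
For $n_f=3$ and $h=2$, we find $B=\frac{28}{79}(B-L)$ and $\mu_H=-B/7$.
The decay constant of $B-L$ is then $33/79$.
For $h=4$, it takes the slightly smaller value $9/23$.
This gives Eq.~(\ref{eta}).

For $n_f=2$, let $\Delta_m=\Delta_\mu+\Delta_\tau$.
The sphaleron and neutrality conditions are
\begin{equation}
\frac{41}{36}B+\frac23\mu_H=\frac{\Delta_e}2+\frac{\Delta_m}3,\qquad
\chi\mu_H=\frac B9-\frac{\Delta_e}2-\frac{2\Delta_m}3 .
\end{equation}
Eliminating $B$ and $\mu_H$, we obtain
\begin{equation}
-\frac{d(B-L)}{dW}=\frac{27\Delta_e+18\Delta_m}{82}+\frac{141}{41\chi+8/3}\,\frac{37\Delta_e+52\Delta_m}{82}.
\end{equation}
Since $\chi\ge17/3$, the coefficients of $\Delta_e$ and $\Delta_m$ are both at most $3/5$.
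These two asymmetries start with comparable positive values.
They stay positive for $W_r\le0.75$, because the terms which mix them have coefficients of at most about $0.1$.
Thus $B-L$ decreases by no more than the factor $e^{-3W_r/5}$.
Together with the bound on $\xi$ and the dilution $S$, this gives Eq.~(\ref{etamin}).

\begin{thebibliography}{99}
\bibitem{KRS} V.~A.~Kuzmin, V.~A.~Rubakov and M.~E.~Shaposhnikov, Phys.\ Lett.\ B 155 (1985) 36.
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ 641 (2020) A6.
\bibitem{EDM} T.~S.~Roussy et al., Science 381 (2023) 46.
\bibitem{IKT} K.~Ishikawa, T.~Kitahara and M.~Takimoto, ``Towards a Scale Free Electroweak Baryogenesis,'' arXiv:1410.5432.
\bibitem{MR} P.~Meade and H.~Ramani, Phys.\ Rev.\ Lett.\ 122 (2019) 041802.
\bibitem{BS} I.~Baldes and G.~Servant, JHEP 10 (2018) 053, arXiv:1807.08770.
\bibitem{GRV} A.~Glioti, R.~Rattazzi and L.~Vecchi, JHEP 04 (2019) 027, arXiv:1811.11740.
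\bibitem{MS} O.~Matsedonskyi and G.~Servant, JHEP 09 (2020) 012, arXiv:2002.05174.
\bibitem{CKLW} M.~Carena, C.~Krause, Z.~Liu and Y.~Wang, arXiv:2104.00638.
\bibitem{AMW} J.~Azzola, O.~Matsedonskyi and A.~Weiler, arXiv:2603.20414.
\bibitem{STW} J.~Shu, T.~M.~P.~Tait and C.~E.~M.~Wagner, Phys.\ Rev.\ D 75 (2007) 063510.
\bibitem{LTW} A.~J.~Long, A.~Tesi and L.-T.~Wang, arXiv:1703.04902.
\bibitem{DI} S.~Davidson and A.~Ibarra, Phys.\ Lett.\ B 535 (2002) 25.
\bibitem{BKMT} N.~Blinov, J.~Kozaczuk, D.~E.~Morrissey and C.~Tamarit, arXiv:1504.05195.
\bibitem{DHSS} M.~Dine, P.~Huet, R.~Singleton and L.~Susskind, Phys.\ Lett.\ B 257 (1991) 351.
\bibitem{JJS} K.~S.~Jeong, T.~H.~Jung and C.~S.~Shin, Phys.\ Lett.\ B 790 (2019) 326.
\bibitem{HW} K.~Harigaya and I.~R.~Wang, arXiv:2309.00587.
\bibitem{VY} M.~Vanvlasselaer and W.~Yin, arXiv:2604.20762.
\bibitem{LMTY} J.~Lee, K.~Murai, F.~Takahashi and W.~Yin, arXiv:2402.09501.
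\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Rev.\ Lett.\ 89 (2002) 131602.
\bibitem{washin} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada, arXiv:2011.09347.
\bibitem{KLRS} K.~Kajantie, M.~Laine, K.~Rummukainen and M.~E.~Shaposhnikov, Nucl.\ Phys.\ B 466 (1996) 189; K.~Rummukainen et al., Nucl.\ Phys.\ B 532 (1998) 283.
\bibitem{Moore98} G.~D.~Moore, arXiv:hep-ph/9805264.
\bibitem{EGL} A.~Ekstedt, O.~Gould and J.~L\"ofgren, arXiv:2205.07241, Eqs.~(17) and (18).
\bibitem{nucl} G.~D.~Moore and K.~Rummukainen, Phys.\ Rev.\ D 63 (2001) 045002; O.~Gould, S.~G\"uyer and K.~Rummukainen, arXiv:2205.07238.
\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D 7 (1973) 1888; L.~Dolan and R.~Jackiw, Phys.\ Rev.\ D 9 (1974) 3320.
\bibitem{DLHLL} M.~Dine, R.~G.~Leigh, P.~Huet, A.~Linde and D.~Linde, Phys.\ Rev.\ D 46 (1992) 550.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, Phys.\ Rev.\ Lett.\ 113 (2014) 141602.
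\bibitem{Moore00} G.~D.~Moore, arXiv:hep-ph/0001216.
\bibitem{JPT} M.~Joyce, T.~Prokopec and N.~Turok, arXiv:hep-ph/9410281.
\bibitem{BM} D.~B\"odeker and G.~D.~Moore, JCAP 05 (2009) 009.
\bibitem{vw} G.~D.~Moore and T.~Prokopec, Phys.\ Rev.\ D 52 (1995) 7182; G.~D.~Moore, JHEP 03 (2000) 006.
\bibitem{BW} D.~B\"odeker and M.~W\"ormann, JCAP 02 (2014) 016.
\bibitem{BDP} W.~Buchm\"uller, P.~Di~Bari and M.~Pl\"umacher, Annals Phys.\ 315 (2005) 305.
\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D 42 (1990) 3344.
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, JHEP 01 (2006) 164.
\end{thebibliography}

\end{document}
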